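\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
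\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Cherednik deformations and higher index theorems]
{Cherednik deformations of symplectic orbifolds and higher index theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the algebraic higher index theorem for every deformation
quantization of a symplectic orbifold. This includes the quantizations
which are deformed along the twisted sectors, and are locally modelled on
rational Cherednik algebras. We show that they exist for all values of the
parameters and are classified by a class in the second orbifold cohomology.
We construct all their even cyclic cohomology classes and compute the
pairing with $K$-theory. The formula has the shape known for crossed
products, but the characteristic class is exponentiated in the virtual
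orbifold product.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M,\omega)$ be a symplectic manifold. Its deformation quantizations are
classified by a class $\theta\in[\omega]/2\pi\hbar+H^2(M)[[\hbar]]$. The
algebraic index theorem of {\sc Fedosov} \cite{Fe96} and {\sc Nest--Tsygan}
\cite{NT95,NT96} computes, in terms of $\theta$, the pairing between the
cyclic cohomology and the $K$-theory of any one of them. If $M$ is an
orbifold, the algebra to be quantized is the convolution algebra of a proper
\'etale groupoid presenting $M$, or a Morita equivalent one.
{\sc Pflaum--Posthuma--Tang} \cite{PPT10} proved the higher index theorem
for those quantizations which are crossed products of an invariant star
product with the groupoid.

Crossed products do not exhaust the quantizations of an orbifold. Along a
fixed point set of real codimension two, the group element may enter the
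commutation relations, as it does in the symplectic reflection algebras of
{\sc Etingof--Ginzburg} \cite{EG}. The resulting algebra contains no star
product on a chart, and the construction of cocycles from the Weyl algebra
does not apply to it.

In this paper, we treat all quantizations of all symplectic orbifolds,
effective or not. We only assume that $M$ is the interior of a compact
orbifold with possibly empty boundary. Let $\tM$ be the inertia orbifold,
and $\tM_\ell$ the union of its components of real codimension $2\ell$. We
attach to a quantization $A$ a class
\[
 \Theta=\theta+k\ \in\ \frac{[\omega]}{2\pi\hbar}+H^2_\orb(M)[[\hbar]],
 \qquad H^2_\orb(M):=H^2(\tM_0)\oplus H^0(\tM_1).
\]
Theorem \ref{thm:class} says that $A\mapsto\Theta$ is a bijection on
equivalence classes. Crossed products have $k=0$. In general $k$ need not
vanish at $\hbar=0$.

Next, we attach to each $\alpha\in H^{2m}(\tM)((\hbar))$ a cyclic
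$2m$-cocycle $\sfQ(\alpha)$, and show that these cocycles account for the
whole even cyclic cohomology of $A$. Our main result, Theorem
\ref{thm:index}, is the formula
\begin{equation}\label{eq:main}
 \langle\sfQ(\alpha),V\rangle=\frac1{(2\pi\I)^m}\int_{\tM}
 \big(e^{\Theta}\cdot\alpha\big)\wedge
 \frac{\Ch(V)\,\Td(\tM)}{\Ch(\lambda_{-1}N^*)}
\end{equation}
for $V\in K_0(A_c)=K^0_c(M)$. Here $N$ is the normal bundle of $\tM\to M$,
and $\Theta$ acts on $H^\bullet(\tM)((\hbar))$ by the nilpotent operator
\eqref{eq:action}. This operator is the transpose of multiplication by
$\Theta$ in the virtual orbifold cohomology of
{\sc Lupercio--Uribe--Xicot\'encatl} \cite{LUX,GLSUX}. For $k\neq0$ it mixes
the sectors, so that a cocycle attached to one sector sees the
characteristic classes of the others.\\

Several special cases have been studied before. {\sc Dolgushev--Etingof}
\cite{DE} conjectured, for finite quotients of complex affine symplectic
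varieties, that the deformations in the twisted directions are
unobstructed. {\sc Etingof} \cite{Et} constructed them for cotangent
bundles. In the smooth setting, {\sc Halbout--Tang} described the possible
first order terms and expected all of them to integrate \cite{HT10}. They
constructed the deformations for isotropy group $\Z_2$, and asked for an
index theorem \cite{HT12}. For $\Z_2$, {\sc Ramadoss--Tang} \cite{RT}
computed the Hochschild homology and proved an index formula for the trace
supported on the singular locus. {\sc Vitanov} \cite{Vi} obtained trace
densities and an index theorem for Etingof's sheaves on global quotients,
with formal parameters. Theorem \ref{thm:class} settles the existence
question for smooth symplectic orbifolds. We make no claim about the
complex algebraic form of the conjecture.\\

Our proof has three parts. We first reduce the index pairing to the Chern
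character of the family of Bott elements parametrized by $M$. Reductions of
this kind go back to \cite{ENN} and \cite{Fe96}. We then compute the degree
two part of this Chern character. The reflections enter through the Euler
element, by a $K$-theoretic form of the familiar computation of its lowest
weight on a standard module \cite{BEG}. The same two-form kills the
obstruction in {\sc Deligne}'s gluing construction \cite{De}, which gives
existence and classification. Finally, {\sc Getzler}'s Gauss--Manin
connection \cite{Ge}, which was used for a related purpose in \cite{CFW},
gives a differential equation for the higher degree parts. The theorem of
\cite{PPT10} supplies its initial condition.\\

Section \ref{sec:local} contains the local theory. In Section
\ref{sec:cocycles} we construct the cyclic cocycles and carry out the
reduction. Section \ref{sec:class} is devoted to the class $\Theta$, and
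Section \ref{sec:index} to the index theorem. Two lemmas on continuous
deformations are proved in the appendix.

\section{The smooth Cherednik algebra}\label{sec:local}
In this section we determine the local structure of a quantization and of
its traces.

\subsection{Quantizations of symplectic orbifolds}
Let $(M,\omega)$ be as in the introduction, of dimension $2n$. Every compact
subset of an arbitrary symplectic orbifold has a neighbourhood of this
kind, so our assumption does not restrict the index pairing. We fix a
compatible almost complex structure and put $\Bbbk=\C((\hbar))$. Cohomology
has complex coefficients unless stated otherwise, and sheaves live on the
space underlying $M$.

A \emph{chart} is a ball $\BB$ in a Hermitian vector space $T$ with a
unitary action of a finite group $\Gamma$, such that
$\omega=\I\sum dz_j\wedge d\bar z_j$. Let $K\subset\Gamma$ be the kernel of
the action. An element $s\in\Gamma$ is a \emph{reflection} if
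$L_s=(1-s)T$ is a complex line. Sums over $s$ always run over the
reflections. Locally $\tM=(\bigsqcup_g\BB^g)/\Gamma$, and $\int_{\tM}$ is
$|\Gamma|^{-1}\sum_g\int_{\BB^g}$. The components of $\tM$ are called
\emph{sectors}. We write $\frz$ for the direct image of the constant sheaf
$\C$ on $\tM_0$, so that $\frz(\BB/\Gamma)=(\C K)^\Gamma$.

A class $\Theta=\theta+k\in H^2_\orb(M)$ acts on $H^\bullet(\tM)$ by
\begin{equation}\label{eq:action}
 (\Theta\cdot\alpha)_g=\sum_{h\in K}\theta_h\wedge\alpha_{gh}
 +\sum_s k_s\,[\BB^s]\wedge\alpha_{gs}.
\end{equation}
Here $[\BB^s]$ is the Thom class of the hyperplane $\BB^s$. Thus one
restricts $\alpha_{gs}$ to $\BB^g\cap\BB^s$, and then multiplies by
$c_1(L_s)$ if $\BB^g\subset\BB^s$, or applies the Gysin map otherwise.
Globally, this is a pull-back and push-forward along the orbifold of
triples $(x,g,s)$. The operator raises degrees by two. Since $\theta$ is
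invariant under conjugation, the action of $H^2(\tM_0)$ commutes with that
of $H^2_\orb(M)$.

The Chern character $\Ch(V)_g=\operatorname{tr}(g\,e^{\I R/2\pi})$ is an
isomorphism $K_c^\bullet(M)\otimes\C\cong H_c^\bullet(\tM)$, cf.~\cite{AR}.
We abbreviate $\Td_\orb=\Td(\tM)/\Ch(\lambda_{-1}N^*)$.

By {\sc Pardon} \cite[Thm.~1.1]{Pa}, there is a vector bundle $E$ on $M$
whose fibres are multiples of the regular representations of the isotropy
groups. Let $\calA_0$ be the sheaf of smooth sections of $\End E$. Its
compactly supported sections are Morita equivalent to the convolution
algebra. Over a chart, $\calA_0$ is a matrix algebra over
$S=C^\infty(\BB)\rtimes\Gamma$.

\begin{definition}
A \emph{quantization} of $M$ is a $\C[[\hbar]]$-bilinear associative
product on $A=\calA_0(M)[[\hbar]]$ which deforms the given product, has
continuous coefficients, and satisfies
$[f,f']=-\I\hbar\{f,f'\}+O(\hbar^2)$ for scalar functions $f,f'$. An
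\emph{equivalence} is a continuous isomorphism equal to the identity
modulo $\hbar$.
\end{definition}

Our sign convention is $[\bar z_j,z_j]=\hbar+\dots$ at a smooth point. A
crossed product as in \cite{PPT10}, twisted by $E$, is a quantization. We
call it a \emph{Fedosov quantization}.

No locality is assumed in the definition. Nevertheless, by Lemma
\ref{lem:sheaf}, $A$ is the algebra of sections of a sheaf $\calA$ with
partitions of unity. We write $A_c(U)$ for the $\hbar$-adic completion of
the sections with compact support in $U$, and $A_c=A_c(M)$. Lifting of
idempotents gives $K_0(A_c(U))=K^0_c(U)$. Hochschild and cyclic cochains of
$A_c(U)$ are Laurent series in $\hbar$ with continuous coefficients. We also
use quantizations \emph{with parameters}. Their coefficients depend,
locally on $M$, polynomially on a variable $t$ or smoothly on a point of a
manifold.

\subsection{The Poisson complexes}
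Let $2\ell(g)$ be the codimension of $\BB^g$, and $N_g$ its real normal
space. The Koszul resolution gives \cite{BN,Cr,NPPT}
\begin{gather*}
 HH^j(S,S)=\Big(\bigoplus_g C^\infty\big(\BB^g,
 \Lambda^{j-2\ell(g)}T\BB^g\otimes\Lambda^{2\ell(g)}N_g\big)\Big)^\Gamma,\\
 HH_j(S)=\Big(\bigoplus_g\Omega^j(\BB^g)\Big)^\Gamma .
\end{gather*}
Globally, the Hochschild homology of the compactly supported sections of
$\calA_0$ over $U$ is $\Omega_c^\bullet(\widetilde U)$, the dual cohomology
consists of currents, and Connes' operator is the de Rham differential.

Up to a constant factor, the first order term of a quantization has the
class
\[
 \Pi=\pi+\sum_s c_s\pi_s\in HH^2(S,S),\qquad c_s\in C^\infty(\BB^s).
\]
Here $\pi$ is the Poisson bivector and $\pi_s$ is its component in $L_s$,
placed in the summand $s$. Associativity gives $[\Pi,\Pi]=0$. We use the
identities $L_\Pi=\pm[d,\iota_\Pi]$ and
$\iota_{[\Pi,Y]}=\pm[L_\Pi,\iota_Y]$ of noncommutative calculus \cite{TT},
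in which $\iota$ is the cap product. Part (ii) of the next lemma is
essentially contained in \cite{HT10}.

\begin{lemma}\label{lem:poisson}
\begin{enumerate}
\item[(i)] $L_\Pi$ is the sum of Brylinski's differentials on the sectors
and of an operator which strictly lowers the dimension of the sector.
\item[(ii)] The $c_s$ are constant. The cohomology of
$(HH^\bullet(S,S),[\Pi,-])$ is $(\C K)^\Gamma$ in degree $0$ and vanishes in
degree $1$. In degree $2$ it has as a basis the sums of the $\pi_s$ over the
conjugacy classes of reflections.
\end{enumerate}
The same holds with parameters.
\end{lemma}
\begin{proof}
On each sector $\iota_\pi$ is contraction with the Poisson bivector, so it
contributes Brylinski's differential. The operator $\iota_{\pi_s}$ contracts
a form on $\BB^g$ with $\pi_s$ and restricts the result to $\BB^{gs}$. If
$\BB^g\subset\BB^s$, then $\pi_s$ is normal to $\BB^g$ and the result is
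zero. Otherwise $L_s\cap(1-g)T=0$, so that $\BB^{gs}=\BB^g\cap\BB^s$ has
smaller dimension than $\BB^g$. This proves (i).

Cap product with $\omega^n$ is an isomorphism $HH^j(S,S)\to HH_{2n-j}(S)$.
The chain $\iota_\Pi\omega^n$ consists of a multiple of $\omega^{n-1}$ on
$\BB$ and of top degree forms on the $\BB^s$. Hence $L_\Pi\omega^n=0$, and
the isomorphism carries $[\Pi,-]$ to $\pm L_\Pi$. The equation
$[\Pi,\Pi]=0$ becomes $d\iota_\Pi^2\omega^n=0$. Its only nontrivial
components are the equations $dc_s\wedge\omega^{n-2}=0$ on $\BB^s$. It
therefore holds exactly when the $c_s$ are constant. By polarization, the
class sums of the $\pi_s$ commute with $\Pi$.

The symplectic star operator identifies Brylinski's complex with the de
Rham complex \cite{Br}. By (i) and the Poincar\'e lemma, the conjugacy class
of $g$ contributes one dimension to the cohomology, in the even degree
$2\ell(g)$. This proves (ii).
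\end{proof}

\subsection{Local models}
Identify $\bar z_j$ with the basis vector $y_j\in T$. For a class function
$k$ on the reflections, the rational Cherednik algebra is generated by
$\Gamma$, $z\in T^*$ and $y\in T$, with the crossed product relations and
\begin{equation}\label{eq:cherednik}
 [z,z']=[y,y']=0,\qquad
 [y,z]=\hbar\Big(z(y)-\sum_s k_s\,z(y-s^{-1}y)\,s\Big).
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem \cite[Thm.~1.3]{EG}, whose proof
does not use faithfulness of the action, it is a flat deformation of the
polynomial crossed product. Lemma \ref{lem:extend} extends it to a
continuous deformation $\bH$ of $S$. The coefficients of $\bH$ are
polynomial in $k$, so we may let $k$ take values in $\C[[\hbar]]$. The class
$\Pi$ of $\bH$ has $c_s=-(1-\det_Ts^{-1})\,k_s$ modulo $\hbar$. By the same
lemma, the unitary symmetries of $(T,\Gamma,k)$ act smoothly on $\bH$.

For a representation $F$ of $\Gamma$ put
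\[
 \bH_F=e(\bH\otimes\End F)e,\qquad e=|\Gamma|^{-1}\sum_g g\otimes g .
\]
This algebra deforms $(C^\infty(\BB)\otimes\End F)^\Gamma$. Let
$\fra\subset\calA$ be the sheaf of elements which are central modulo
$\hbar$. It is a pronilpotent Lie algebra, and $\exp\fra$ denotes its
Campbell--Hausdorff group.

\begin{proposition}\label{prop:local}
Over a chart, every quantization is equivalent to $\bH_E$ for some $k$ with
values in $\C[[\hbar]]$. Its centre is $\frz[[\hbar]]$. Its continuous
derivations are the $\hbar^{-1}\ad a$, and its self-equivalences are the
$\exp(\ad a)$, with $a\in\fra$. The same holds with parameters.
\end{proposition}
\begin{proof}
Lifting matrix units, we reduce to deformations of $S$. By Lemma
\ref{lem:poisson} we can arrange that the product agrees with that of some
$\bH$ modulo $\hbar^2$. Suppose they agree modulo $\hbar^j$, with $j\ge2$.
The difference of the coefficients of $\hbar^j$ is a Hochschild cocycle
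whose class commutes with $\Pi$. This class is therefore
$[\Pi,Y]+\sum\gamma_s\pi_s$, with a derivation $Y$ and constants $\gamma_s$.
We remove the difference by the equivalence $\exp(\pm\hbar^{j-1}Y)$, a
change of $k$ of order $\hbar^{j-1}$, and an equivalence $1+O(\hbar^j)$. The
process converges.

The reduction of a central element, or of a derivation, commutes with
$\Pi$. By the lemma it is also the reduction of an element of $\frz$,
respectively of some $\hbar^{-1}\ad a$. Subtract, divide by $\hbar$, and
repeat. Finally, the logarithm of a self-equivalence is a derivation
divisible by $\hbar$.
\end{proof}

\subsection{Traces}
Let $\calT$ be the sheaf of continuous $\Bbbk$-valued traces on the algebras
$A_c(U)$. For a point $x$ and a representation $\rho$ of its isotropy group,
let $\beta_{x,\rho}$ be the Bott class in a small neighbourhood of $x$. It
is the class of the Koszul complex on $\Lambda\otimes\rho$, where
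\[
 \Lambda=\Lambda^\bullet T^*,\qquad \partial=\sum_jz_j\iota_j ,
\]
and $\iota_j$ is contraction with $y_j$. For a trace $\tau$ put
\[
 \bar\tau(x,g)=\sum_{\rho\text{ irreducible}}
 \tau(\beta_{x,\rho})\,\chi_\rho(g^{-1}).
\]
Moving $x$ to the centre of a chart replaces $\rho$ by the induced
representation. By Frobenius reciprocity, $\bar\tau$ is a locally constant
function on $\tM$.

\begin{proposition}\label{prop:traces}
\begin{enumerate}
\item[(i)] $\dim_\Bbbk HH^p(A_c)\le\dim H^p(\tM)$ for all $p$.
\item[(ii)] The map $\tau\mapsto\bar\tau$ is an isomorphism from $\calT$ to
the direct image of the constant sheaf $\Bbbk$ on $\tM$. In particular,
$H^p(M,\calT)=H^p(\tM;\Bbbk)$.
\item[(iii)] If $A$ depends polynomially on $t$, the traces over a chart
with values in $\C[t][[\hbar]]$ have a finite basis which specializes to a
basis of the traces at each $t\in\C$.
\end{enumerate}
\end{proposition}
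\begin{proof}
Choose a linear contraction of the undeformed Hochschild cochain complex
over $U$ onto its cohomology, the currents on $\widetilde U$. By the
perturbation lemma, the deformed complex contracts onto power series of
currents, with differential a multiple of $\hbar(L_\Pi^*+O(\hbar))$. Divide
by $\hbar$. By Lemma \ref{lem:poisson}, $L_\Pi^*$ is a nilpotent
perturbation of the transposed Brylinski differential, whose cohomology is
$H^\bullet(\widetilde U)$. A second application of the perturbation lemma
gives a differential on $H^\bullet(\widetilde U)[[\hbar]]$ which computes
$HH^\bullet(A_c(U))$ after inverting $\hbar$. This proves (i).

For a chart, $H^\bullet(\widetilde U)$ is concentrated in degree zero. Both
contractions are independent of $t$, so we obtain (iii). We also see that
the dimension of $\calT(\BB/\Gamma)$ is the number of conjugacy classes of
$\Gamma$. It remains to show that $\bar\tau=0$ implies $\tau=0$.

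If not, choose a point in the support of $\tau$ whose isotropy group
$\Gamma$ has minimal order. In a small chart at this point, $\tau$ is
supported on $T^\Gamma$. Write $T=T^\Gamma\oplus T'$. Then $\bH$ is the
completed tensor product of the Moyal algebra of $T^\Gamma$ with the algebra
$\bH'$ of $T'$. The Moyal algebra has a unique trace taking the value $1$ on
the Bott class, and every trace is a multiple of it \cite{Fe96}. Hence
$\tau$ is the product of this trace with a nonzero trace $\tau'$ on $\bH'$
which is supported at the origin. As $\tau'$ extends to the unital algebra,
it can be evaluated on the terms of the Koszul complex separately. This
gives
\[
 \bar\tau(g)=\det\nolimits_{T'}(1-g^{-1})\,\tau'(g).
\]
The leading coefficient of $\tau'$ in $\hbar$ is a family of distributions
on the fixed spaces $T'^g$, annihilated by $L_\Pi^*$. Take a nonzero member
for which $T'^g$ has minimal dimension. By Lemma \ref{lem:poisson}(i) it is
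a multiple of the Liouville measure. Since it is supported at the origin,
$T'^g=0$. Thus $\bar\tau(g)\ne0$, a contradiction.
\end{proof}

We denote by $\Tr$ the global trace for which $\overline{\Tr}$ is the
characteristic function of the untwisted sector $M\subset\tM$.

\section{Cyclic cocycles on symplectic orbifolds}\label{sec:cocycles}
We now build cyclic cocycles out of local traces, and express their pairing
with $K$-theory through a single operator on $H^\bullet(\tM;\Bbbk)$.

\subsection{\v Cech cocycles of traces}
Represent $\alpha\in H^p(\tM;\Bbbk)$ by an alternating \v Cech cocycle
$(\alpha_{i_0\dots i_p})$ with values in $\calT$, on a locally finite cover
$(U_i)$ by relatively compact sets. Since there are only finitely many types
of charts, we may assume that its poles in $\hbar$ have bounded order. Let
$(\varphi_i)$ be a subordinate partition of unity in $A$. In the manner of
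{\sc Connes--Moscovici} \cite{CM}, put
\[
 \sfQ(\alpha)(a_0,\dots,a_p)=\sum_{i_0,\dots,i_p}\alpha_{i_0\dots i_p}
 \big(\varphi_{i_0}a_0\,\varphi_{i_1}a_1\cdots\varphi_{i_p}a_p\big).
\]
This cochain is cyclic because $\alpha$ is alternating. Inserting
$\sum\varphi_i=1$ in the products $a_ja_{j+1}$ gives
$b\sfQ(\alpha)=-\sfQ(\check\delta\alpha)=0$. A cyclic $2m$-cocycle $\phi$ is
paired with the class $V$ of an idempotent $P$ by
\[
 \langle\phi,V\rangle=\frac{(2m)!}{m!}\,\phi(P,\dots,P),
\]
with the usual extension of $\phi$ to matrices and to the unitalization.

\subsection{The family of Bott elements}
Let $\Sigma$ be a compact orbifold with boundary, or a finite simplicial
complex. In the second case all data are piecewise smooth. A \emph{family}
over $\Sigma$ consists of a vector bundle $W$, an idempotent
$P_\infty\in\End W$, and a smooth idempotent section $P$ of
$\End W\otimes A$ such that $P-P_\infty$ has compact support. Families
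represent the classes in $K^0_c(\Sigma\times M)$.

Consider a connection $\nabla=\nabla^W+a$, where $a$ is a one-form with
values in $\End W\otimes A[\hbar^{-1}]$. Let $F_P=(P\nabla P)^2$. A trace
$\tau$ gives a closed form on the inertia orbifold of $\Sigma$,
\[
 \Ch^\tau(P)_g=\tau\Big(g\big(Pe^{\I F_P/2\pi}
 -P_\infty e^{\I F_{P_\infty}/2\pi}\big)\Big).
\]
Both $\tau$ and $a$ need only be defined near the support of $P-P_\infty$. A
change of connection, or a homotopy of $P$, alters $\Ch^\tau(P)$ by the
usual transgression form, which is linear in $\tau$.

Let $\Delta$ be the direct image of $1$ under the diagonal $M\to M\times M$.
We regard it as a family over a compact deformation retract of the first
factor. Its value at a point $\sigma$ with isotropy group $\Gamma$ is
$\beta_{\sigma,\C\Gamma}$, and the automorphisms of $\sigma$ act on
$\C\Gamma$ from the right. Hence the degree zero part of $\Ch^\tau(\Delta)$
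is $\bar\tau$. We write $\ch^\tau$ for its degree two part.

We can represent $\Delta$ so that $P(\sigma)-P_\infty$ is supported as close
to $\sigma$ as we like. Choose a scalar partition of unity $(\psi_i)$ such
that this support lies in $U_i$ whenever $\sigma$ is in the support of
$\psi_i$, and put
\[
 \mu(\alpha)=\sum_{i_0,\dots,i_p}\psi_{i_0}\,d\psi_{i_1}\cdots d\psi_{i_p}
 \wedge\Ch^{\alpha_{i_0\dots i_p}}(\Delta)\ \in H^\bullet(\tM;\Bbbk).
\]
By the \v Cech--de Rham isomorphism, $\mu=1+\mu_1+\mu_2+\cdots$, where
$\mu_j$ raises degrees by $2j$. From now on we let $\mu$ act on even degree
classes.

\begin{proposition}\label{prop:reduction}
For $\alpha\in H^{2m}(\tM;\Bbbk)$ and $V\in K^0_c(M)$,
\[
 \langle\sfQ(\alpha),V\rangle
 =\frac1{(2\pi\I)^m}\int_{\tM}\mu(\alpha)\Ch(V)\Td_\orb .
\]
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $\zeta_i$ be odd central variables, and consider the
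algebra spanned by $A_c$ and the spaces
$A_c(U_{i_0}\cap\dots\cap U_{i_p})\,\zeta_{i_0}\cdots\zeta_{i_p}$. Put
$\check\partial=\sum\partial/\partial\zeta_i$ and
$\Phi=\sum\varphi_i\zeta_i$. Since $\check\partial\Phi=1$, the kernel of
$\check\partial$ equals its image. The cocycle $\alpha$ is a graded trace of
degree $2m+1$ on this algebra, and vanishes on the image of
$\check\partial$. Therefore $\tau_\alpha(x)=\alpha(\Phi x)$ is a graded
trace of degree $2m$ on $\ker\check\partial$, independent of the choice of
$\Phi$ with $\check\partial\Phi=1$.

Locally, $\Phi$ differs from an element annihilated by $\check\partial$ by a
central element $\zeta_j$, which affects neither commutators nor curvatures.
Thus Chern--Weil theory applies to the trace $\tau_\alpha$ and the
connection $\nabla+\Phi$. It attaches to a family a class $\Ch^\alpha(P)$
which depends only on its $K$-theory class. This class is multiplicative for
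bundles on $\Sigma$. It does not change if $\Phi$ is replaced by another
odd element $\Phi'$, linear in the $\zeta_i$ and possibly depending on
$\sigma$, with $\check\partial\Phi'=1$.

{\bf Step 2.} If $\Sigma$ is a point, then $F_P=(P\Phi P)^2$ and
\[
 \tau_\alpha(F_P^m)=\alpha\big((P\Phi P)^{2m+1}\big)
 =\sfQ(\alpha)(P,\dots,P).
\]
Subtracting the term for $P_\infty$ amounts to an extension of
$\sfQ(\alpha)$ to the unitalization which vanishes on scalars. All such
extensions are cohomologous. Hence
\[
 \Ch^\alpha(V)=\Big(\frac{\I}{2\pi}\Big)^m
 \frac{\langle\sfQ(\alpha),V\rangle}{(2m)!}.
\]
For $\Delta$ we use $\Phi'=\sum\psi_i(\sigma)\zeta_i$. This adds the central
term $\sum d\psi_i\,\zeta_i$ to the curvatures. Expanding its exponential
gives
\[
 \Ch^\alpha(\Delta)=(-1)^m\Big(\frac{\I}{2\pi}\Big)^{2m}
 \frac{\mu(\alpha)}{(2m)!}.
\]

{\bf Step 3.} Let $(V_j)$ be a basis of $K_c^0(M)\otimes\C$. By the
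K\"unneth formula, $\Delta$ is the sum of a class $\sum W_j\boxtimes V_j$
and of products of two odd classes. The latter do not contribute to
$\Ch^\alpha$. Indeed, an odd class on $M$ is a family over the circle which
is trivial at one point, so its character, an even class on the circle,
vanishes. Multiplicativity and Bott periodicity on the two-torus then give
the assertion. We conclude that
\[
 \mu(\alpha)=(2\pi\I)^m\sum_j\langle\sfQ(\alpha),V_j\rangle\Ch(W_j).
\]
By the Riemann--Roch formula for the diagonal, $\Ch(\Delta)$ is the direct
image of $\Td_\orb^{-1}$ under the diagonal of $\tM$. This means that
$\int_{\tM}\Ch(W_j)\Ch(V_l)\Td_\orb=\delta_{jl}$, and the claim follows.
\end{proof}

Write $H^{\le2m}=\bigoplus_{j\le m}H^{2j}(\tM;\Bbbk)$.

\begin{corollary}\label{cor:all}
The map $\sfQ$ and the periodicity operator give an isomorphism
$H^{\le2m}\cong HC^{2m}(A_c)$. The functionals on $K^0_c(M)$ defined by
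cyclic $2m$-cocycles are exactly the
$V\mapsto\int_{\tM}\gamma\Ch(V)\Td_\orb$ with $\gamma\in\mu(H^{\le2m})$.
\end{corollary}
\begin{proof}
As $\mu$ is invertible, the cocycles $\sfQ(\alpha)$ for a basis of
$H^{\le2m}$ give linearly independent functionals on $K^0_c(M)$. By Connes'
exact sequence and Proposition \ref{prop:traces}(i), the dimension of
$HC^{2m}(A_c)$ is at most that of $H^{\le2m}$.
\end{proof}

\section{The characteristic class}\label{sec:class}
In this section we compute $\mu_1$ and show that it classifies
quantizations.

\subsection{A local Riemann--Roch theorem}
Let $\xi=(\xi_{jl})$ be a skew-Hermitian endomorphism of $T$ commuting with
$\Gamma$, and $\xi_s$ its eigenvalue on $L_s$. It follows from
\eqref{eq:cherednik} that the element
\[
 J(\xi)=\hbar^{-1}\sum_{j,l}\xi_{jl}\,z_ly_j-\sum_sk_s\xi_s\,s
\]
commutes with $\Gamma$ and satisfies $[J(\xi),z]=z\circ\xi$ and
$[J(\xi),y]=-\xi y$. Hence $\xi$ acts on $\bH_{\Lambda\otimes\C\Gamma}$ by
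the commutator with $X(\xi)=\xi_\Lambda-J(\xi)$, where $\xi_\Lambda$ is its
action on $\Lambda$.

Let $P_\infty$ be the projection onto the odd part of $\Lambda$. The usual
Bott projection on $T$ equals $P_\infty$ outside a small ball and is
invariant under the unitary group. By averaging, we lift it to an idempotent
$P_{\rm B}\in\bH_{\Lambda\otimes\C\Gamma}$ which is invariant under all
symmetries of $(T,\Gamma,k)$ and under the right action of $\Gamma$.

\begin{lemma}\label{lem:weight}
For a trace $\tau$ and $g\in\Gamma$ acting from the right,
\[
 \tau\big(g\,(P_{\rm B}-P_\infty)X(\xi)\big)=\sum_sk_s\,\xi_s\,\bar\tau(gs).
\]
\end{lemma}
\begin{proof}
Let $\varepsilon_l$ be exterior multiplication by $z_l$, and put
$q=\hbar^{-1}\sum\xi_{jl}\,y_j\varepsilon_l$. The relations
\eqref{eq:cherednik} give
\[
 \partial q+q\partial=\hbar^{-1}\sum\xi_{jl}z_ly_j
 +\sum\xi_{jl}\varepsilon_l\iota_j
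 -\sum_sk_s\xi_s\,s\otimes\big(1-\Lambda(s)\big).
\]
We have $\xi_\Lambda=-\sum\xi_{jl}\varepsilon_l\iota_j$. On the image of
$e$, the element $s\otimes\Lambda(s)$ acts as left multiplication by
$s^{-1}$ on $\C\Gamma$. Therefore
\[
 X(\xi)=\sum_sk_s\xi_s\,s^{-1}-(\partial q+q\partial).
\]
The element $X(\xi)$ commutes with all $\xi$-invariant elements. So
$x\mapsto\tau(gxX(\xi))$ is a trace on the compactly supported elements
invariant under $\xi$ and $g$, and we have to evaluate it on the class of
the elliptic complex $\partial$. The result is its supertrace on
$R=1-\partial q_0-q_0\partial$, where $q_0$ is an invariant parametrix. Since
$R$ commutes with $\partial$, the term $\partial q+q\partial$ contributes
zero. The remaining term is central in $\C\Gamma$, and contributes
\[
 \sum_sk_s\xi_s\sum_\rho\tau(\beta_\rho)\chi_\rho(g^{-1}s^{-1})
 =\sum_sk_s\xi_s\,\bar\tau(gs).\qedhere
\]
\end{proof}

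Now let $w\in\BB$, and consider the disc $D=\{\lambda w:|\lambda|\le1\}$,
with $\lambda=re^{\I\phi}$. Take $W=\Lambda\otimes E^*$, and embed
$\C\Gamma$ in $E^*\otimes E$ by the action of $\Gamma$ on $E$. Modulo
$\hbar$, the family $\Delta|_D$ is given on the summand
$\Lambda\otimes\gamma$ of $\Lambda\otimes\C\Gamma$ by the Bott projection
centred at $\gamma\lambda w$, and by $P_\infty$ on the complement of
$\Lambda\otimes\C\Gamma$. It is equivariant under rotations. We lift it
equivariantly, with $P(0)=P_{\rm B}$. Let $X=X(\I\cdot\mathrm{id})$, and use
the connection
\begin{equation}\label{eq:disc}
 \nabla=d-\chi(r)X\,d\phi,
\end{equation}
where $\chi=0$ near $r=0$ and $\chi=1$ near $r=1$.

\begin{lemma}\label{lem:disc}
If $gw=w$, then $\int_D\ch^\tau_g=\sum_{s\in\Gamma}k_s\,\bar\tau(gs)$.
\end{lemma}
\begin{proof}
Put $v(r)=\tau(g(P-P_\infty)X)$. We have $\nabla_\phi P=(1-\chi)[X,P]$ and
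$\nabla^2=-\chi'X\,dr\wedge d\phi$. As $\partial_rP$ is off-diagonal with
respect to $P$,
\[
 \tau\big(gP\,[\partial_rP,[X,P]]\big)=\tau(g\,\partial_rP\,X)=v'.
\]
Hence $\tau(g(F_P-F_{P_\infty}))=((1-\chi)v)'\,dr\wedge d\phi$, and the
integral in question is $-\I\,v(0)$. Apply Lemma \ref{lem:weight} with
$\xi_s=\I$.
\end{proof}

\begin{corollary}\label{cor:k}
The parameters in Proposition \ref{prop:local} are unique, and are the
restrictions of a class $k\in H^0(\tM_1)[[\hbar]]$. Two quantizations with
the same $k$ are locally equivalent.
\end{corollary}
\begin{proof}
Let $\bar\tau$ be the characteristic function of a conjugacy class $C$ of
reflections in a chart. By Proposition \ref{prop:traces}(ii), $\tau$ is
supported on the hyperplanes $\BB^s$, $s\in C$. Take $w$ outside them, and
$g=1$. Then $\ch^\tau$ vanishes near $\partial D$. So its integral
$\sum_{s\in C}k_s$ is independent of the connection and of the
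identification with $\bH_E$. It is also unchanged by deformations of $D$
whose boundary avoids the hyperplanes.

At the generic points of $\tM_1$, this shows that $k_s$ is well defined and
locally constant. It is thus constant on the generic part of each sector,
which is connected. In an arbitrary chart, perturb $D$ so that it meets the
hyperplanes transversally at generic points. The integral becomes $|C|$
times the constant just found.
\end{proof}

\subsection{The first Chern form}
\begin{definition}
Let $\theta\in H^2(\tM_0;\Bbbk)$ be the class of the form
$\theta_h=\ch^{\Tr}_{h^{-1}}$, $h\in K$. The \emph{characteristic class} of
$A$ is $\Theta=\theta+k$.
\end{definition}

\begin{proposition}\label{prop:first}
We have $\mu_1(\alpha)=\Theta\cdot\alpha$, and
$\Theta-[\omega]/2\pi\hbar\in H^2_\orb(M)[[\hbar]]$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Both $\mu_1$ and $\Theta$ come from rules which assign a
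closed two-form to a local trace $\tau$. The first form is $\ch^\tau$. The
second is
\begin{equation}\label{eq:expected}
 \sum_{h\in K}\theta_h\,\bar\tau(gh)+\sum_sk_s\,\bar\tau(gs)\,u_s ,
\end{equation}
where $u_s$ is a Thom form supported close to $\BB^s$.

Let $Y$ be a sector. Every homology class of $Y$ is carried by a finite
simplicial complex mapping to the orbifold $Y$. After subdivision, its cap
product with the \v Cech cocycle $\alpha$ is a two-cycle $Z$, each of whose
simplices carries a trace defined near its image. The value of
$\mu_1(\alpha)$, or of $\Theta\cdot\alpha$, on the homology class is the
integral over $Z$ of the corresponding form. It suffices to show that these
two integrals agree.

Let $f:\Sigma\to Y$ be the two-dimensional complex carrying $Z$. The strata
of $Y$ by isotropy type have even codimension. We may therefore assume that
$f$ leaves the open stratum only at finitely many interior points of
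triangles, and that near each of them it is a disc $D$ as in Lemma
\ref{lem:disc}. Let $\Sigma_0$ be the complement of these discs. The
isotropy groups $\Gamma_\sigma$ of $M$ along $\Sigma_0$ form a local system
containing $g$. It extends over each disc as the stabilizer of $w$ in the
group $\Gamma_D$ of the chart.

{\bf Step 2.} Choose unitary connections on $f^*TM$ and $f^*E$ which
preserve $\Gamma_\sigma$. On the discs we take $d-\I\chi\,d\phi$ and $d$,
respectively. The algebras $\bH_{E_\sigma}$ attached to
$(T_{f(\sigma)}M,\Gamma_\sigma,k)$ form a bundle with connection over
$\Sigma_0$.

Next choose equivariant Darboux charts centred at the points $f(\sigma)$,
with differential the identity, and trivializations of $E$ along them. Such
choices form a contractible space, so we may require that they be the
translations along each $\partial D$. By Proposition \ref{prop:local} and
Corollary \ref{cor:k} they lift, locally in $\sigma$, to isomorphisms
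$\Psi_\sigma$ from $\bH_{E_\sigma}$ to $\calA$ near $f(\sigma)$. Two lifts
differ by the exponential of a derivation divisible by $\hbar$, so they can
be patched with a partition of unity. On each $\partial D$ we prescribe
$\Psi_\sigma$ by choosing it at $w$ and rotating.

Over $\Sigma_0$ we represent $\Delta$ by $\Psi_\sigma(P_{\rm B})$, again
with $W=\Lambda\otimes E^*$. We extend this family equivariantly over the
discs. By Proposition \ref{prop:local}, $\Psi$ carries the connection of the
bundle of models to $d+\ad a$, for a one-form $a$ with values in
$\hbar^{-1}\fra$. This form is unique up to a central one, and we choose it
so that $\nabla=\nabla^W+a$ agrees with \eqref{eq:disc} along each
$\partial D$. Over $\Sigma_0$ the idempotents $P$ and $P_\infty$ are then
parallel. On the summand $\Lambda\otimes\C\Gamma_\sigma$, outside which they
coincide, we have
\[
 \nabla^2=\Psi\big(X(R)\big)+\frac{2\pi}{\I}\,\vartheta .
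\]
Here $R$ is the curvature of $f^*TM$, and $\vartheta=\sum_{h\in K}\vartheta_hh$
is a central two-form. Lemma \ref{lem:weight} now gives, on $\Sigma_0$,
\begin{equation}\label{eq:stratum}
 \ch^\tau_g=\sum_{h\in K}\vartheta_h\,\bar\tau(gh)
 +\sum_{s\in\Gamma_\sigma}k_s\,c_1(L_s)\,\bar\tau(gs).
\end{equation}
This holds for every local section $g$ of $\Gamma_\sigma$ and every $\tau$,
with the same $\vartheta$.

{\bf Step 3.} We compare with the second sum in \eqref{eq:expected}. For
$s\in\Gamma_\sigma$ we may replace $u_s$ by the Chern form $c_1(L_s)$ of our
connection, whose integral over each disc is $1$. For the other
$s\in\Gamma_D$, the form $u_s$ can be taken to vanish on $\Sigma_0$, and its
integral over $D$ is again $1$. By \eqref{eq:stratum} and Lemma
\ref{lem:disc},
\begin{equation}\label{eq:difference}
 \int_Z\Big(\ch^\tau_g-\sum_sk_s\,\bar\tau(gs)\,u_s\Big)
 =\int_{Z\cap\Sigma_0}\sum_{h\in K}\vartheta_h\,\bar\tau(gh).
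\end{equation}
Now lift each simplex of $Z$ to $\tM_0$ by the sections $h^{-1}$, $h\in K$,
with multiplicities $\bar\tau(gh)$. This gives an ordinary cycle in $\tM_0$.
By the definition of $\theta$, the integral of $\ch^{\Tr}$ over it is
$\int_Z\sum_h\theta_h\bar\tau(gh)$. We can also compute this integral by
\eqref{eq:stratum} and Lemma \ref{lem:disc}. Since
$\overline{\Tr}(h^{-1}s)=0$, the result is the right hand side of
\eqref{eq:difference}. This proves the first claim.

{\bf Step 4.} We have just seen that the periods of $\theta$ are integrals
of $\vartheta$ over $\Sigma_0$. Modulo $\hbar$ and a central term, $\hbar a$
is the Hamiltonian of the variation of the Darboux charts. Normalize this
Hamiltonian to vanish at $f(\sigma)$. The polar part of $\vartheta$,
evaluated at $f(\sigma)$, then depends only on the linear part of the
Hamiltonian. So it is the same as for translations, where
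\[
 a=\hbar^{-1}\sum_j\big((\bar z_j-\bar\sigma_j)\,d\sigma_j
 -(z_j-\sigma_j)\,d\bar\sigma_j\big),
 \qquad\vartheta=\omega/2\pi\hbar .
\]
On $\partial D$, the polar part of our form $a$ differs from the normalized
one by $\I|w|^2d\phi/\hbar$. By Stokes' theorem this adds
$|w|^2/\hbar=\int_D\omega/2\pi\hbar$ to the period. Hence the polar part of
$\theta$ is $[\omega]/2\pi\hbar$.
\end{proof}

\subsection{Existence and classification}
\begin{theorem}\label{thm:class}
The map $A\mapsto\Theta$ is a bijection from the equivalence classes of
quantizations of $M$ to $[\omega]/2\pi\hbar+H^2_\orb(M)[[\hbar]]$. Moreover,
every quantization is equivalent to the member $A_1$ of a polynomial family
$A_t$ with parameters $tk$, in which the member at $t=0$ is a Fedosov
quantization.
\end{theorem}
\begin{proof}
{\bf Step 1.} Fix $k$. By Proposition \ref{prop:local} and Corollary
\ref{cor:k}, on a sufficiently fine cover $(U_i)$ there are quantizations
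$\calA_i$ with parameter $k$, equivalences $\phi_{ij}:\calA_j\to\calA_i$,
and sections $u_{ijk}$ of $\exp\fra$, with
$\phi_{ij}\phi_{jk}=\Ad(u_{ijk})\phi_{ik}$. We take them trivial when two
consecutive indices coincide. Then
\[
 u_{ijk}u_{ikl}=\phi_{ij}(u_{jkl})\,u_{ijl}\,e^{o_{ijkl}}
\]
defines a class $o\in H^3(M,\frz[[\hbar]])=H^3(\tM_0)[[\hbar]]$. We claim
that $o=0$.

{\bf Step 2.} We use the standard de Rham description of such a class. The
sheaves $\Omega^\bullet_M\otimes\frz$ form a fine resolution of $\frz$. So
there are normalized cochains $\lambda_{ijk}$, $\gamma_{ij}$, $\kappa_i$ of
forms of degrees $0,1,2$, with values in $\frz[[\hbar]]$, such that
\[
 \check\delta\lambda=-o,\qquad\check\delta\gamma=-d\lambda,\qquad
 \kappa_i-\kappa_j=d\gamma_{ij}.
\]
The form $\mathsf{h}=d\kappa_i$ represents $\pm o$. We regard all these
forms as living on the first factor of $M\times M$, with coordinate
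$\sigma$, and work in a neighbourhood of the diagonal.

Let $\frB$ consist of the matrices $(x_{ij})$ whose entries are smooth
functions of $\sigma$, supported in $U_i\cap U_j$, with values in $\calA_i$
near $\sigma$. The product
\[
 (xx')_{ik}=\sum_jx_{ij}\,\phi_{ij}(x'_{jk})\,u_{ijk}\,
 e^{-\lambda_{ijk}(\sigma)}
\]
is associative by the choice of $\lambda$. The formula
$(\nabla x)_{ij}=dx_{ij}+\gamma_{ij}x_{ij}$ defines a derivation, with
$\nabla^2=\ad\kappa$ for $\kappa=\operatorname{diag}(\kappa_i)$. The
$\phi_{ij}$ preserve $\Tr$, which is defined in terms of $K$-theory. So
$\sum_i\Tr(x_{ii})$ is a trace on $\frB$ compatible with $\nabla$.

Modulo $\hbar$, the twisting factor is the exponential of a cocycle of
central smooth functions. A partition of unity makes it a coboundary, so
$\frB/\hbar\frB$ is a matrix algebra over $\calA_0$. Therefore $\Delta$
lifts to a pair of idempotents $P,P'$ in $\End W\otimes\frB$ which agree
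outside a small neighbourhood of the diagonal. Put
$F_P=P(\nabla P)^2+P(R^W+\kappa)P$, and define a two-form on $\tM_0$ by
\[
 \Xi_h=\frac{\I}{2\pi}\Tr\big(h^{-1}(F_P-F_{P'})\big).
\]
The Bianchi identity reads $P(\nabla F_P)P=\mathsf{h}P$. Hence
\begin{equation}\label{eq:bianchi}
 d\Xi_h=\frac{\I}{2\pi}\Tr\big(h^{-1}\mathsf{h}(P-P')\big)
 =\frac{\I}{2\pi}\,\mathsf{h}_h ,
\end{equation}
which proves $o=0$.

{\bf Step 3.} After changing the $u_{ijk}$ by central constants, the cocycle
$o$ itself vanishes. The group $\exp\fra$ has a complete filtration by the
subgroups $\exp(\hbar^j\calA)$, $j\ge1$. The successive quotients are
central, are fixed by the $\phi_{ij}$, and are fine sheaves. So we can
remove the $u_{ijk}$ order by order, by composing the $\phi_{ij}$ with
inner automorphisms. The $\calA_i$ then glue, and Lemma \ref{lem:sheaf}
gives a quantization with parameter $k$. Its class $\theta$ is $[\Xi]$,
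computed with $\lambda=\gamma=\kappa=0$.

{\bf Step 4.} Let $A$ have parameter $k$, and let $\eta$ be a two-cocycle
with values in $\frz[[\hbar]]$. Applying Step 3 to $\calA_i=\calA$,
$\phi_{ij}=\mathrm{id}$ and $u_{ijk}=e^{\eta_{ijk}}$ gives a quantization
$A^\eta$. Any quantization with parameter $k$ is obtained from $A$ by a
one-cocycle in $\exp\fra/\frz[[\hbar]]$, and so is of this form. By the same
filtration, two such one-cocycles with the same coboundary class $[\eta]$
are cohomologous. Thus $A^\eta$ depends only on $[\eta]$, up to
equivalence.

Run Step 2 for these data over $[0,1]\times M$, with $\lambda=r\eta$ for
$r\in[0,1]$. At $r=0$ the form $\Xi$ represents $\theta(A^\eta)$, and at
$r=1$ it represents $\theta(A)$. The integral of $\mathsf{h}$ over $[0,1]$
represents $\pm[\eta]$, with a universal sign. By \eqref{eq:bianchi},
\[
 \theta(A^\eta)=\theta(A)\pm[\eta]/2\pi\I .
\]
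Together with Proposition \ref{prop:first}, this proves the bijection.

{\bf Step 5.} Steps 1 and 3 apply over $\C[t]$ to the parameter $tk$. The
obstruction lies in $H^3(\tM_0)[t][[\hbar]]$, and is zero because it
vanishes at every $t\in\C$. This gives a polynomial family. A Fedosov
quantization is locally a crossed product of the Moyal algebra
\cite{Fe00}, so it has $k=0$. By Step 4, a twist of the family by a suitable
cocycle $(1-t)\eta_0+t\eta_1$ has the required members at $t=0$ and $t=1$.
\end{proof}

\section{The higher algebraic index theorem}\label{sec:index}
It remains to show that $\mu=\exp\mu_1$. We do this first for crossed
products, and then transport the identity along the family of Theorem
\ref{thm:class}.

\subsection{Crossed products}
The higher index theorem of \cite[Sec.~5]{PPT10} says the following. For a
Fedosov quantization with Weyl curvature $\Omega$, every closed $2m$-form
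$\alpha$ on $\tM$ defines a cyclic $2m$-cocycle on the crossed product. Up
to a nonzero constant on each sector, its pairing with $V$ is
\[
 \int_{\tM}\frac{\alpha\wedge\hat A(\tM)\Ch(V)
 \exp(-\Omega/2\pi\I\hbar)}{\Ch(\lambda_{-1}N)} .
\]
We need only the shape of this formula. Conventions aside, the integrand is
$\alpha\,e^{\eta}\Ch(V)\Td_\orb$ for some $\eta\in H^2(\tM;\Bbbk)$. Indeed,
$\hat A=e^{-c_1/2}\Td$, and replacing $N$ by $N^*$ changes the denominator
by a constant times $e^{\pm c_1(N)}$.

\begin{lemma}\label{lem:initial}
For a Fedosov quantization, $\mu=\exp\mu_1$.
\end{lemma}
\begin{proof}
The cocycles above restrict to $A_c$, which is a corner of a matrix algebra
over the crossed product. By Corollary \ref{cor:all},
$e^\eta H^{\le2m}\subset\mu(H^{\le2m})$, and the two spaces have the same
dimension. So $e^{-\eta}\mu$ preserves every $H^{\le2m}$. But
$e^{-\eta}\mu-1$ strictly raises degrees. Hence $\mu=e^\eta$.
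\end{proof}

\subsection{The general case}
We use the following consequence of the Gauss--Manin connection \cite{Ge},
see also \cite[\S\S2 and 7]{Ya}. Let $m_t$ be a family of associative
products, $\phi_t$ a family of cyclic $2m$-cocycles, and $P_t$ a family of
idempotents. Then
\begin{equation}\label{eq:GM}
 \frac{d}{dt}\langle\phi_t,P_t\rangle=\langle\psi_t,P_t\rangle
\end{equation}
for cyclic $(2m+2)$-cocycles $\psi_t$ which do not depend on $P_t$. In the
$(b,B)$-complex, and up to normalization, $\psi_t$ is the sum of
$\dot\phi_t$ and the cyclic contraction of $\phi_t$ with $\dot m_t$. This
contraction has components of degrees $2m$ and $2m+2$. It is given by a
finite algebraic formula, so it applies to our cochains order by order in
$\hbar$.

\begin{theorem}\label{thm:index}
Let $A$ be any quantization of the symplectic orbifold $M$, with
characteristic class $\Theta$. Then $\sfQ$ induces isomorphisms
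$\bigoplus_{j\le m}H^{2j}(\tM;\Bbbk)\cong HC^{2m}(A_c)$. For
$\alpha\in H^{2m}(\tM;\Bbbk)$ and $V\in K_0(A_c)=K^0_c(M)$,
\[
 \langle\sfQ(\alpha),V\rangle=\frac1{(2\pi\I)^m}\int_{\tM}
 \big(e^{\Theta}\cdot\alpha\big)\wedge
 \frac{\Ch(V)\,\Td(\tM)}{\Ch(\lambda_{-1}N^*)} .
\]
\end{theorem}
\begin{proof}
The first claim is Corollary \ref{cor:all}. By Propositions
\ref{prop:reduction} and \ref{prop:first}, the second amounts to
$\mu=\exp\mu_1$. Let $A_t$ be the family of Theorem \ref{thm:class}, and
$\mu(t)$ the corresponding operators.

For each of the finitely many local models, take the determinant of
$\tau\mapsto\bar\tau$ in the basis of Proposition \ref{prop:traces}(iii).
Let $\nu\in\C[t][[\hbar]]$ be the product of these determinants. By part
(ii) of that proposition, $\nu(t)\ne0$ in $\Bbbk$ for every $t\in\C$. For
$\alpha\in H^{2m}(\tM)$, the class $\nu\alpha$ is represented by a cocycle
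of traces depending polynomially on $t$. So $\sfQ(\nu\alpha)$ is a
polynomial family of cyclic cocycles. A basis of $K^0_c(M)\otimes\C$ lifts
to polynomial families of idempotents. By Proposition \ref{prop:reduction},
the entries of $\nu\mu$ therefore lie in $\C[t]((\hbar))$.

Apply \eqref{eq:GM} to $\sfQ(\nu\alpha)$, and Corollary \ref{cor:all} to
$\psi_t$. We find that $\dot\mu(\alpha)\in\mu(H^{\le2m+2})$ for every $t$.
In other words, $\mu^{-1}\dot\mu$ raises degrees by at most two. On the
other hand,
\[
 \mu^{-1}\dot\mu=\dot\mu_1+(\text{terms raising degrees by four or more}).
\]
Hence $\dot\mu=\mu\dot\mu_1$.

By Proposition \ref{prop:first}, $\mu_1(t)$ is the action of
$\theta(t)+tk$. These operators commute with each other. It follows that
$\mu\exp(-\mu_1)$ has derivative zero. Its entries lie in
$\C[t]((\hbar))[\nu^{-1}]$, so they are constant. At $t=0$ this operator is
the identity, by Lemma \ref{lem:initial}. It is therefore the identity at
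$t=1$.
\end{proof}

\begin{example}
Let $M$ be compact and effective, with singular locus a connected
suborbifold $Y$ of codimension two and isotropy group $\Z_2$. Let $x$ be the
first Chern class of its normal bundle. The space of traces has a basis
$\Tr_Y$, $\Tr$, given by the two sectors. Since
$k\cdot(\alpha_1,\alpha_s)=(k[Y]\alpha_s,\,kx\,\alpha_1)$, the theorem gives
\begin{align*}
 \Tr_Y(1)&=\int_Ye^{\theta+x/2}\,\Td(Y)\,
 \frac{\sinh\big((k+\frac12)x\big)}{\sinh x},\\
 \Tr(1)&=\int_Me^\theta\Td(M)+\int_Ye^\theta\Td(Y)
 \Big(\frac{\cosh kx-1}{1-e^{-x}}+\frac{\sinh kx}{1+e^{-x}}\Big).
\end{align*}
The first trace is of the kind treated in \cite{RT}, where the second is
shown to exist but is not evaluated.
\end{example}

\appendix
\section{Continuous deformations}
\subsection{Localization}
\begin{lemma}\label{lem:sheaf}
A continuous deformation $A$ of $\calA_0(M)$ is the algebra of sections of a
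canonical sheaf $\calA$ with partitions of unity. Each $\calA(U)$ is a
continuous deformation of $\calA_0(U)$, under an identification which
preserves compactness of supports modulo every power of $\hbar$. Conversely,
the sections of a sheaf glued from such local deformations form a
continuous deformation.
\end{lemma}
\begin{proof}
Consider the elements of $A/\hbar^j$ whose reduction is a scalar function
without zeros on $U$. They are $\ad$-nilpotent, and so form an Ore set.
Localization is exact, and the localization of $\calA_0(M)$ is
$\calA_0(U)$. We obtain a presheaf which is an iterated extension of copies
of $\calA_0$, and hence a soft sheaf. Let $\calA$ be the limit over $j$. A
compactly supported section of $\calA_0$ lifts, order by order, to a section
supported in any given neighbourhood of its support. Lifting a partition of
unity and dividing by the sum gives a partition of unity in $\calA$.

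Choose a locally finite scalar partition of unity $(\psi_i)$ on $U$ with
compact supports. Choose $\chi_i\in\calA(U)$ with compact and locally finite
supports, lifting functions equal to $1$ on the supports of the $\psi_i$.
The map $a\mapsto\sum\chi_i\star(\psi_ia)$ is the identity modulo $\hbar$.
It therefore gives a bijection $\calA_0(U)[[\hbar]]\to\calA(U)$, with the
stated property for supports. The maps $x\mapsto\chi\star x\in A$, for
compactly supported $\chi$, make $\calA(U)$ a Fr\'echet algebra. The
bijection is continuous, hence a homeomorphism. The same formula, with each
term formed in a local deformation, proves the converse.
\end{proof}

\subsection{Extension from polynomials}
Let $\BB\subset T$ be convex, open and invariant, and let $S^{\rm pol}$ be
the polynomial crossed product inside $S$.

\begin{lemma}\label{lem:extend}
Every formal deformation $S^{\rm pol}_\hbar$ of $S^{\rm pol}$ maps to a
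continuous deformation $S_\hbar$ of $S$ by a homomorphism lifting the
inclusion. A homomorphism from $S^{\rm pol}_\hbar$ to a continuous
deformation of a Fr\'echet algebra extends uniquely and continuously to
$S_\hbar$, provided that its reduction extends continuously to $S$. The same
holds with parameters.
\end{lemma}
\begin{proof}
Let $F$ be a Fr\'echet $S$-bimodule. The restriction from continuous
Hochschild cochains of $S$ to Hochschild cochains of $S^{\rm pol}$, both
with values in $F$, is a quasi-isomorphism. Indeed, the Koszul resolution of
$C^\infty(\BB)$ is continuously split because $\BB$ is convex \cite{Co}, and
both sides are computed by the $\Gamma$-invariant part of the same Koszul
complex.

Suppose that the product and the homomorphism have been constructed modulo
$\hbar^j$. The associator and the defect of multiplicativity at order $j$
form a cocycle in the cone of the restriction, with $F=S$. The cone is
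acyclic, so both can be removed. For the second claim, the defect of
multiplicativity of a partial extension and its deviation from the given
homomorphism likewise form a cocycle in the cone. Uniqueness holds because
polynomials are dense. Polynomial parameters are treated coefficientwise,
and smooth parameters by replacing $F$ by a space of smooth $F$-valued
functions.
\end{proof}

\end{document}
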